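\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{lem}[theo]{\bf Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{\bf A short proof of the Harnack inequality for a class of degenerate elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Harnack inequality of Hamel and Zlato\v s for the equation $\Delta_y u+\beta(y)u_x+\gamma(x,y)u=0$, where $\gamma$ is bounded measurable and $\beta$ is smooth, changes sign, and vanishes at most to finite order. The proof consists of the classical Harnack inequality for uniformly parabolic equations and calculus with two explicit auxiliary functions. It uses neither probability nor the theory of hypoelliptic operators.
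\end{abstract}


\section{Introduction}

We give a short proof of a Harnack inequality, due to Hamel and Zlato\v s \cite{HZ}, for non-negative solutions of
\be\label{eq}
Lu+\gamma(x,y)u=0, \qquad L:=\Delta_y+\beta(y)\partial_x,
\ee
where $(x,y)\in\R\times\R^{N-1}$. Away from the zeros of $\beta$ this equation is parabolic, with $x$ or $-x$ in the role of time. The coefficient $\beta$ is assumed to take both signs, so that time runs in both directions. It is also assumed to vanish at most to finite order, which is H\"ormander's condition \cite{Hor} for $L$. The precise statement is the following.

\begin{theo}[\cite{HZ}]\label{T}
Let $D\subseteq\R^{N-1}$ be open and connected, and suppose that $\beta\in C^\infty(D)$ and $r\in\N$ satisfy
\be\label{hyp}
\inf_D\beta<0<\sup_D\beta \qquad\text{and}\qquad \sum_{0\le|\zeta|\le r}|\partial^\zeta\beta|>0 \ \text{ on } D.
\ee
Let $[a',b']\subseteq(a,b)$, let $D'$ be bounded and open with $\overline{D'}\subseteq D$, and let $\gamma$ be bounded and measurable. If $\Lambda\ge1$ is an upper bound for $(a'-a)^{-1}$, $(b-b')^{-1}$, $b'-a'$, and $\|\gamma\|_\infty$, then every bounded distributional solution $u\ge0$ of \eqref{eq} on $(a,b)\times D$ satisfies
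\be\label{harnack}
\sup_{(a',b')\times D'}u\le C\inf_{(a',b')\times D'}u,
\ee
where $C$ depends only on $D$, $D'$, $\beta$, and $\Lambda$.
\end{theo}

{\it Remark.} A distributional solution is determined only up to a null set, so the supremum and infimum in \eqref{harnack} are essential ones. They agree with the pointwise ones for the continuous representative of $u$. Its existence is deduced in \cite{HZ} from \cite{RS} and is not needed here.
\smallskip

Equation \eqref{eq} arises as the limit problem for reaction-diffusion fronts in strong shear flows, and Theorem \ref{T} was proved for that application \cite{HZ2}. The proof in \cite{HZ} first bounds averages of $u$ in $x$ by the infimum of $u$, using the parabolic Harnack inequality and a Feynman-Kac formula. It then passes from averages to values of $u$ by bounding the transition density and the exit density of the diffusion generated by $L$. This rests on the results of Ichihara and Kunita \cite{IK} and of Ben Arous, Kusuoka, and Stroock \cite{BKS} on hypoelliptic diffusions.

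Two later works are close to this problem. Kogoj and Polidoro \cite{KP} proved a Harnack inequality for general hypoelliptic operators with smooth coefficients and no potential term, by means of axiomatic potential theory and results of Bony \cite{Bony}. Zhu \cite{Zhu} proved local boundedness for kinetic equations with a general non-degenerate transport term, by velocity averaging and Moser iteration.

The only result quoted in our proof is the Harnack inequality for uniformly parabolic equations, which \cite{HZ} also uses. We show that $\sup u\le C\int u$ and $\int u\le C\inf u$ on suitable cylinders. For the second estimate, a single barrier replaces the stochastic process. The first estimate is where the degeneracy of $L$ has to be dealt with. Given a cutoff function $\eta$, we maximize $\eta^ke^wu$, where $w$ is a regularization of
\[
\sum_{|\zeta|<r}|\partial^\zeta\beta|^{3/2}.
\]
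This weight has a bounded gradient, but its Laplacian is very large near the zeros of $\beta$. The second derivative test then forces $|\beta|$ to be at least a fixed power of $\eta$ at the maximum point. So the equation is parabolic near that point, and one application of the parabolic Harnack inequality gives the estimate.

From \cite{HZ} we keep the plan of estimating an average first, the idea of traveling in opposite directions through $\{\beta>0\}$ and $\{\beta<0\}$, and the anisotropic mollifier. Barriers of the form $\psi_+^k$ and the maximization of $u$ times a power of a cutoff are standard devices (see, e.g., \cite{KS}). Bounded weights with large Hessian as an expression of finite type go back to Catlin \cite{Cat}, and our descent through the derivatives of $\beta$ is in the spirit of Kohn's multipliers \cite{Kohn}. The principle that a bound on a subsolution can be extended across a thin set where it blows up is familiar from the work of Domar \cite{Dom}. No result from the last three papers is used.


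\section{Proof of Theorem \ref{T}}

We begin with two normalizations. Cover $[a',b']$ by at most $9\Lambda^2+2$ overlapping open intervals of length $2/(9\Lambda)$ centered in $[a',b']$. It suffices to prove \eqref{harnack} for each of them. After a translation and a dilation in $x$, which multiplies $\beta$ by $9\Lambda$, we can therefore assume that $(a',b')=(-1,1)$ and $(a,b)=(-9,9)$. Next, replace $D$ by a bounded connected open set whose closure lies in the original $D$, which contains $\overline{D'}$, and on which $\beta$ takes both signs. Then \eqref{eq} holds near the closure of $\Omega:=(-8,8)\times D$, each derivative of $\beta$ is bounded near $\overline D$, and the sum in \eqref{hyp} has a positive lower bound on $D$.

By a mollification, postponed to Lemma \ref{L3}, it is enough to prove \eqref{harnack} for all functions $u$ such that
\be\label{ineq}
u\in C^\infty(\Omega),\qquad u>0,\qquad |Lu|\le\Lambda u .
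\ee
We fix such a $u$. Constants $C,c>0$ may change from one occurrence to the next. They depend only on $D,D',\beta,\Lambda$ and on the fixed sets under consideration, and never on $u$ or on the parameter $\eps$ below.

We will use the classical parabolic Harnack inequality in the following form.

\smallskip\noindent
{\bf (H)} {\it Let $t_0<t_1<\dots<t_5$, and let $A$ be smooth on $B_2(0)\subseteq\R^{N-1}$ with $\frac12\le A\le2$ and $|\nabla A|\le1$. If $v>0$ is smooth and $|v_t-A\Delta v|\le2\Lambda v$ on $(t_0,t_5)\times B_2(0)$, then
\[
\sup_{[t_1,t_2]\times B_1(0)}v\le C\inf_{[t_3,t_4]\times B_1(0)}v,
\]
with $C$ depending only on $N$, $\Lambda$, and $t_0,\dots,t_5$.}
\smallskip

\noindent
Here $v$ solves $v_t=\nabla\cdot(A\nabla v)-\nabla A\cdot\nabla v+qv$ with $|q|\le2\Lambda$, so this is Moser's theorem \cite{Mos} with bounded lower order terms \cite{AS}. It is also contained in \cite{KS}.

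Call a ball $B_R(y_0)$ {\it admissible} if $R\le1$, $B_{2R}(y_0)\subseteq D$, and $4R\|\nabla\beta\|_\infty\le|\beta(y_0)|$. For such a ball and any $x_0$, put
\be\label{scale}
v(t,y):=u\big(x_0-\beta(y_0)R^2t,\ y_0+Ry\big),\qquad A(y):=\frac{\beta(y_0)}{\beta(y_0+Ry)}.
\ee
Then $\frac23\le A\le2$ and $|\nabla A|\le1$ on $B_2(0)$, and $A\Delta v-v_t=AR^2Lu$. Hence (H) applies to $v$. Note that time runs to the left if $\beta(y_0)>0$ and to the right if $\beta(y_0)<0$.

Our first lemma lets us move in the $y$ variables, whatever the sign of $\beta$.

\begin{lem}\label{L1}
Let $I\subseteq(-8,8)$ be an open interval, $J\subseteq I$ a compact interval, $B\subseteq D$ an open ball, and $K\subseteq D$ a compact set. Then
\be\label{move}
\int_{J\times K}u\le C\int_{I\times B}u \qquad\text{and}\qquad \inf_{I\times B}u\le C\inf_{J\times K}u.
\ee
\end{lem}

\noindent{\bf Proof.}
Assume first that $B=B_\rho(y_0)$ and $K=\overline{B_R(y_0)}$, with $\overline{B_{2R}(y_0)}\subseteq D$. Take $\chi\in C_c^\infty(I)$ with $0\le\chi\le1$ and $\chi=1$ on $J$, and for $p\ge3$ let
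\[
\psi:=4R^2\chi(x)-|y-y_0|^2,\qquad \phi:=(\max\{\psi,0\})^p .
\]
Then $\phi\in C_c^2(I\times D)$, and $\phi\ge(3R^2)^p$ on $J\times K$. Where $\psi>0$ we have
\[
\Delta_y\phi\pm\beta\phi_x=p\,\psi^{p-2}\big[4(p-1)|y-y_0|^2+\psi\,(\Delta_y\psi\pm\beta\psi_x)\big].
\]
If $|y-y_0|\ge\rho$, the bracket is at least $4(p-1)\rho^2-C$, with $C$ independent of $p$. Since $\psi\le4R^2$, we can fix $p$ so large that, with $L^*:=\Delta_y-\beta\partial_x$,
\be\label{barrier}
\min\{L\phi,\,L^*\phi\}\ge(\Lambda+1)\phi\quad\text{on }\Omega\setminus(I\times B).
\ee
Now $\int uL^*\phi=\int\phi Lu\le\Lambda\int u\phi$, so \eqref{barrier} gives
\[
\int u\phi\le\int u\,\big[(\Lambda+1)\phi-L^*\phi\big]\le C\int_{I\times B}u,
\]
and the first inequality in \eqref{move} follows. For the second, let $\phi/u$ attain its maximum $M>0$ at $z$. Then $Mu-\phi\ge0$ vanishes at $z$, so $L\phi(z)\le MLu(z)\le\Lambda\phi(z)$. As $\phi(z)>0$, \eqref{barrier} shows that $z\in I\times B$. Hence on $J\times K$ we have $c/u\le M\le C/\inf_{I\times B}u$, as required.

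In general, fix $B$ and let $G$ be the set of points of $D$ with a compact neighborhood $K$ for which \eqref{move} holds for all $I,J$. This set is open and contains $B$. If $y_0\in G$ and $\overline{B_{2R}(y_0)}\subseteq D$, then $B_R(y_0)\subseteq G$. Indeed, we pass from $B$ to a small ball $B_\rho(y_0)$ and then, by the above, to $\overline{B_R(y_0)}$, using an intermediate interval between $I$ and $J$. So $G$ is closed in $D$, and $G=D$. Any compact $K\subseteq D$ is thus covered by finitely many sets for which \eqref{move} holds.
\hfill$\Box$
\medskip

We next claim that for each compact $K\subseteq D$,
\be\label{weak}
\int_{[-2,2]\times K}u\le C\inf_{[-2,2]\times K}u.
\ee
Fix admissible balls $B^\pm$ centered at points where $\pm\beta>0$. We go to the left in $B^+$, cross over to $B^-$, and come back:
\begin{align*}
\int_{[-2,2]\times K}u&\le C\sup_{(-3,3)\times B^+}u\le C\inf_{(-7,-4)\times B^+}u\\
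&\le C\inf_{[-6,-5]\times B^-}u\le C\inf_{(-3,3)\times B^-}u\le C\inf_{[-2,2]\times K}u.
\end{align*}
The first, third, and fifth inequalities follow from Lemma \ref{L1}, and the second and fourth from (H) applied to \eqref{scale}. This proves \eqref{weak}.

It remains to bound $u$ by its integral, and this is where the second condition in \eqref{hyp} enters. Fix $\eta\in C_c^\infty((-2,2)\times D)$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]\times\overline{D'}$, and let
\[
m:=4^{r+1},\qquad k:=(N+2)m .
\]

\begin{lem}\label{L2}
There is a point $z_0=(x_0,y_0)\in\Omega$ such that
\be\label{point}
\max_\Omega\,\eta^ku\le C\eta(z_0)^ku(z_0)\qquad\text{and}\qquad|\beta(y_0)|\ge c\,\eta(z_0)^m .
\ee
\end{lem}

\noindent{\bf Proof.}
For $\eps\in(0,1)$ let
\[
h(s):=(s^2+\eps)^{3/4},\qquad w(y):=\sum_{|\zeta|<r}h\big(\partial^\zeta\beta(y)\big).
\]
Since $|h'(s)|\le\frac32|s|^{1/2}$ and $h''(s)\ge\frac34(s^2+\eps)^{-1/4}$, we have on $D$
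\be\label{weight}
|w|+|\nabla w|\le C\qquad\text{and}\qquad
\Delta w\ge\frac34\sum_{|\zeta|<r}\frac{|\nabla\partial^\zeta\beta|^2}{(|\partial^\zeta\beta|^2+\eps)^{1/4}}-C .
\ee
Let $z_\eps$ be a maximum point of $\eta^ke^wu$. Then $\log u+g$, with $g:=w+k\log\eta$, has a local maximum at $z_\eps$. At that point $\nabla_y\log u=-\nabla_yg$ and
\[
0\ge L(\log u+g)=\frac{Lu}{u}-|\nabla_y\log u|^2+Lg\ge-\Lambda-|\nabla_yg|^2+\Delta w+kL(\log\eta).
\]
Because $|\nabla_yg|^2+|L(\log\eta)|\le C\eta^{-2}$, it follows that $\Delta w\le C\eta^{-2}$ at $z_\eps$. From \eqref{weight} we now obtain, at $z_\eps$,
\[
\max_\Omega\,\eta^ku\le C\eta^ku\qquad\text{and}\qquad
\eta^2|\nabla\partial^\zeta\beta|^2\le C\big(|\partial^\zeta\beta|^2+\eps\big)^{1/4}\quad\text{for }|\zeta|<r .
\]
Let $z_0\in\supp\eta$ be a limit point of $z_\eps$ as $\eps\to0$. The first inequality gives the first claim in \eqref{point}. With $\mu_j:=\max_{|\zeta|=j}|\partial^\zeta\beta(y_0)|$, the second gives
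\[
\mu_j\ge c\,\big(\eta(z_0)\,\mu_{j+1}\big)^4\qquad\text{for }0\le j<r .
\]
By \eqref{hyp}, $\mu_j\ge c$ for some $j\le r$. Descending from this $j$ to $0$ yields
\[
|\beta(y_0)|=\mu_0\ge c\,\eta(z_0)^{4+4^2+\dots+4^j}\ge c\,\eta(z_0)^m,
\]
which is the second claim.
\hfill$\Box$
\medskip

We can now finish the proof. Take $z_0$ from Lemma \ref{L2}, note that $\eta(z_0)>0$, and let $R:=c_0\eta(z_0)^m$. As $\eta$ is Lipschitz, its support contains the ball of radius $c\,\eta(z_0)$ about $z_0$. By this and \eqref{point}, we can fix $c_0>0$, independent of $u$, so small that $B_R(y_0)$ is admissible and the change of variables in \eqref{scale} maps $(-2,3)\times B_2(0)$ into $\supp\eta$. Then (H) with $(t_0,\dots,t_5)=(-2,\dots,3)$ shows that
\[
u(z_0)=v(0,0)\le C\inf_{[1,2]\times B_1(0)}v .
\]
The image of $[1,2]\times B_1(0)$ has measure
\[
|B_1(0)|\,|\beta(y_0)|\,R^{N+1}\ge cR^{N+2}\ge c\,\eta(z_0)^k,
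\]
so $\eta(z_0)^ku(z_0)\le C\int_{\supp\eta}u$. Choose a compact $K\subseteq D$ with $\supp\eta\subseteq[-2,2]\times K$. Then \eqref{point} and \eqref{weak} give
\[
\sup_{(-1,1)\times D'}u\le\max_\Omega\,\eta^ku\le C\int_{[-2,2]\times K}u\le C\inf_{[-2,2]\times K}u\le C\inf_{(-1,1)\times D'}u .
\]

We have proved \eqref{harnack} for all functions satisfying \eqref{ineq}. This inequality, with essential supremum and infimum, is preserved under almost everywhere convergence. The next lemma therefore completes the proof of Theorem \ref{T}.

\begin{lem}\label{L3}
Let $u\ge0$ be a bounded distributional solution of \eqref{eq} near $\overline\Omega$, with $\|\gamma\|_\infty\le\Lambda$. Then $u$ is the almost everywhere limit on $\Omega$ of a sequence of functions satisfying \eqref{ineq}.
\end{lem}

\noindent{\bf Proof.}
Take $0\le\theta\in C_c^\infty(\R^N)$ with integral $1$, and for small $\eps>0$ let
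\[
\theta_\eps(x,y):=\eps^{1-2N}\theta(x/\eps,\,y/\eps^2),\qquad u_\eps:=u*\theta_\eps+\sqrt\eps .
\]
Then $u_\eps$ is smooth and positive on $\Omega$, and $u_\eps\to u$ in $L^1(\Omega)$, hence almost everywhere along a sequence. With $z=(x,y)$ and $z'=(x',y')$, equation \eqref{eq} gives
\[
Lu_\eps(z)=-\big((\gamma u)*\theta_\eps\big)(z)+\int\big[\beta(y)-\beta(y')\big]\,(\partial_x\theta_\eps)(z-z')\,u(z')\,dz' .
\]
Here $|\beta(y)-\beta(y')|\le C\eps^2$ on the support of the integrand, and $\|\partial_x\theta_\eps\|_{L^1}\le C/\eps$. Thus $|Lu_\eps|\le\Lambda\,u*\theta_\eps+C\eps\|u\|_\infty\le\Lambda u_\eps$ for all small enough $\eps$.
\hfill$\Box$


\end{document}
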